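# The Lie algebra HH¹: realization, loops, and non-wild algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$. The algebras $A$ and all Lie algebras are finite-dimensional. By Morita invariance we take $A=kQ/I$ with $I$ admissible, and we compose paths from left to right. Let $J$ be the radical of $A$, and let $q_{ij}$ be the number of arrows $i\to j$. The classes of derivations preserving $J$ form a subalgebra $\mathrm{HH}^1_{\rm rad}(A)$ of $\mathrm{HH}^1(A)$.

A Lie algebra $\mathfrak g$ is *strongly solvable* if $[\mathfrak g,\mathfrak g]$ is nilpotent. Its quotient by its solvable radical is denoted $\mathfrak g^{ss}$.

### Known results

Rubio y Degrassi, Schroll and Solotar [RSS] give three main theorems.

1. If $Q$ has no loops and all $q_{ij}\le1$, then $\mathrm{HH}^1(A)$ is strongly solvable. This was also proved by Linckelmann and Rubio y Degrassi [LR].
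2. If all $q_{ij}\le 1$ and every derivation preserves $J$, then $\mathrm{HH}^1(A)$ is solvable.
3. With explicit exceptions, $\mathrm{HH}^1(A)$ is solvable for the tame symmetric algebras in the lists of Erdmann and Skowroński.

They also give further sufficient conditions for graded algebras, and ask which Lie algebras occur as $\mathrm{HH}^1(A)$.

If $Q$ has no loops and all $q_{ij}\le2$, then by [LR] the algebra $\mathrm{HH}^1(A)^{ss}$ is a product of copies of $\mathfrak{sl}_2$, and is zero for $p=2$. That paper leaves open which simple Lie algebras occur for quivers without loops.

For non-wild $A$, the strongest results are due to Eisele and Raedschelders [ER].

- If $p\ne2$, then $\mathrm{HH}^1_{\rm rad}(A)^{ss}\cong\mathfrak{sl}_2^{\,m(A)}$, where $m(A)$ counts certain chains of Kronecker subquivers.
- If moreover $A$ is connected and symmetric, then $m(A)\neq0$ exactly when $A$ is the trivial extension of the Kronecker algebra.
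- If $p=2$ and $A$ is connected and non-local, then $\mathrm{HH}^1(A)$ is solvable.

In odd characteristic, [ER] explicitly leaves aside the derivations that do not preserve $J$. Further solvability results concern special families, such as gentle and Brauer graph algebras [CSS, LX] and blocks of finite groups [LW].

### New results

We strengthen each of the three theorems of [RSS].

Call $\mathfrak g$ *algebraic* if it is isomorphic to the Lie algebra of an affine group scheme of finite type. For $p>0$, this just means that $\mathfrak g$ admits a $p$-map [DG, II §7]. Our first result turns statement 1 into an exact classification and answers the two questions above.

**Theorem A.**

1. *The Lie algebras $\mathrm{HH}^1(A)$, where $Q$ has no loops and no parallel arrows, are exactly the strongly solvable algebraic Lie algebras.*
2. *The Lie algebras $\mathrm{HH}^1(A)$, where $A$ is arbitrary, are exactly the algebraic Lie algebras.*

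*In both cases $A$ can be chosen connected, with acyclic quiver and global dimension at most $2$.*

In particular, every simple Lie algebra occurs for a quiver without loops when $p=0$. When $p>0$, exactly those admitting a $p$-map occur.

Next we remove the hypothesis on derivations from statement 2. Let $L$ be the Lie algebra of derivations of $A$ that kill all vertex idempotents $e_i$. Call a vertex $i$ *active* if $\delta(e_iJe_i)\not\subseteq J$ for some $\delta\in L$.

Suppose $i$ is active and carries exactly one loop $x$. Then $p>0$, and killing $x^p$ and the other vertices gives a homomorphism (see §2)
$$\rho_i:L\to W:=\operatorname{Der}\big(k[x]/(x^p)\big).$$
Call such an $i$ a *Witt vertex* if $p$ is odd and the linear map $L\to k[x]/(x^3)$, $\delta\mapsto\delta(x)$, is onto. Let $\Omega$ be a set of representatives of the Witt vertices for the equivalence relation $\ker\rho_i=\ker\rho_j$.

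**Theorem B.** *Suppose that $Q$ has at most one loop at each vertex.*

1. *$\mathrm{HH}^1(A)$ is solvable if and only if $\mathrm{HH}^1_{\rm rad}(A)$ is solvable and there is no Witt vertex.*
2. *If all $q_{ij}\le1$, then $\mathrm{HH}^1(A)$ is solvable if and only if there is no Witt vertex. If $p=2$ and all $q_{ij}\le2$, it is always solvable.*
3. *Suppose that $p\ne2$, all $q_{ij}\le2$, and no double arrow has an active endpoint. Then*
$$\mathrm{HH}^1(A)^{ss}\cong \mathrm{HH}^1_{\rm rad}(A)^{ss}\times\prod_{i\in\Omega}\rho_i(L).$$
*The first factor is a product of copies of $\mathfrak{sl}_2$, and each $\rho_i(L)$ with $i\in\Omega$ is isomorphic to $\mathfrak{sl}_2$ or $W$.*

Finally, we treat the full Lie algebra $\mathrm{HH}^1(A)$ for all non-wild algebras in positive characteristic.

**Theorem C.** *Let $A$ be basic, connected and not wild.*

1. *If $p\ge5$, then every derivation of $A$ preserves $J$, unless $A\cong k[x]/(x^n)$ with $p\mid n$. Hence, with this exception, $\mathrm{HH}^1(A)^{ss}\cong\mathfrak{sl}_2^{\,m(A)}$.*
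2. *If $p=3$, the same holds when $A$ is weakly symmetric. In general, $\mathrm{HH}^1(A)^{ss}\cong\mathfrak{sl}_2^{\,m(A)+|\Omega|}$.*
3. *If $p=2$, then $\mathrm{HH}^1(A)$ is solvable if and only if $A\not\cong k[x,y]/(x^2,y^2)$.*

This gives statement 3 for all tame symmetric algebras, with no reference to a classification.

**Corollary D.** *Let $A$ be connected, symmetric, and of finite or tame representation type. Then $\mathrm{HH}^1(A)$ is non-solvable exactly when $A$ is Morita equivalent to one of the following:*

- *the trivial extension of the Kronecker algebra, with $p\neq2$;*
- *$k[x]/(x^n)$, with $p$ odd and $p\mid n$;*
- *$k[x,y]/(x^2,y^2)$, with $p=2$.*

## 2. Preliminaries

We use the standard reduction of [ER, LR]. Since $E=\bigoplus ke_i$ is separable, $L\to\mathrm{HH}^1(A)$ is onto. Each $\delta\in L$ preserves every $e_iAe_j$ and maps $J^s$ into $J^{s-1}$.

Let $L_0\subseteq L$ be the stabilizer of $J$. It maps onto $\mathrm{HH}^1_{\rm rad}(A)$, and $L=L_0$ exactly when no vertex is active. Put $V_{ij}=e_i(J/J^2)e_j$. The homomorphism
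$$L_0\longrightarrow\prod_{i,j}\mathfrak{gl}(V_{ij})\tag{1}$$
has nilpotent kernel, because elements of the kernel map each $J^s$ into $J^{s+1}$. The inner derivations in $L$ lie in $L_0$ and act by scalars on each $V_{ij}$, so they form a solvable ideal. Therefore
$$L^{ss}\cong\mathrm{HH}^1(A)^{ss},\qquad L_0^{ss}\cong\mathrm{HH}^1_{\rm rad}(A)^{ss}.$$

An active vertex $i$ carries a loop, since otherwise $e_iJe_i\subseteq J^2$. It remains active in $eAe$ whenever $e$ is a sum of vertex idempotents including $e_i$. It also remains active in the quotient of $A$ by any $L$-stable ideal contained in $J$.

**Lemma 2.1.** *Let $\delta$ be a derivation of $R=k[x]/(x^n)$ such that $\delta(x)$ is a unit. Let $M$ be a finite-dimensional $R$-module with a linear map $\nabla:M\to M$ satisfying $\nabla(rm)=\delta(r)m+r\nabla(m)$. Then all Jordan blocks of $x$ on $M$ have size divisible by $p$. In particular, $p>0$ and $p\mid n$.*

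*Proof.* Suppose $p\nmid s$. If $x^sm\in x^{s+1}M$, applying $\nabla$ gives $x^{s-1}m\in x^sM$. So multiplication by $x$ is injective from $x^{s-1}M/x^sM$ to $x^sM/x^{s+1}M$, and there is no block of size $s$. For the last statement take $M=R$. ∎

Suppose $i$ is active with a single loop $x$. Then $L$ acts on $A/A(1-e_i)A=k[x]/(x^n)$, and $p\mid n$ by the lemma. The ideal $(x^p)$ is stable under all derivations, which defines $\rho_i$. Moreover, $\delta(e_iJe_i)\subseteq J$ if and only if $\rho_i(\delta)$ lies in
$$W_0=\{f\,\tfrac{d}{dx}: f(0)=0\}.$$
This subalgebra is solvable, by (1) applied to $k[x]/(x^p)$. The use of these local quotients was suggested in [ER, §2].

## 3. Proof of Theorem A

We describe a Lie algebra as the stabilizer of subspaces of tensor powers, and then encode these subspaces as relations. The first step is Chevalley's classical argument. Gordeev and Popov [GP] used tensor stabilizers in a similar way to realize automorphism groups of nonassociative algebras.

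**Proposition 3.1.** *Let $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r=V$ be a flag, with stabilizer $\mathfrak p\subseteq\mathfrak{gl}(V)$. Let $U_\alpha\subseteq V^{\otimes n_\alpha}$, with $n_\alpha\ge1$, be finitely many subspaces. There is a connected algebra $A$, with acyclic quiver and global dimension at most $2$, such that all $q_{ij}\le\max_s\dim V_s/V_{s-1}$ and*
$$\mathrm{HH}^1(A)\cong\{X\in\mathfrak p: XU_\alpha\subseteq U_\alpha\text{ for all }\alpha\}/k\,\mathrm{id}_V.$$

*Proof.* **Construction.** Choose a basis of $V$ adapted to the flag. Let $\Gamma$ be the quiver with vertices $0,\dots,r$ and the following arrows:

- an arrow $b_s:s\to s+1$ for each $1\le s<r$;
- an arrow $0\to s$ for each basis vector in $V_s\setminus V_{s-1}$.

The span of the paths from $0$ to $s$ is identified with $V_s$. Multiplication by $b_s$ is then the inclusion $V_s\subset V_{s+1}$.

Choose $n\ge1$ with $n\ge n_\alpha$ for all $\alpha$. Concatenate $n$ copies of $\Gamma$, identifying vertex $r$ of each copy with vertex $0$ of the next. Let the $l$-th copy run from $t_{l-1}$ to $t_l$, and let $H$ be the resulting path algebra. Then
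$$e_{t_l}He_{t_m}=V^{\otimes(m-l)}\qquad(l<m).$$

We call the following subspaces *tests*:

- each $U_\alpha\subseteq e_{t_0}He_{t_{n_\alpha}}$;
- for each $1\le l<n$, the tensors fixed by the flip in $V\otimes V=e_{t_{l-1}}He_{t_{l+1}}$.

For each test $U\subseteq e_{t_l}He_{t_m}$, add a new vertex $z$ and a new arrow $c:t_m\to z$, and impose the relations $Uc=0$. This defines $A=kQ/I$ with $I$ admissible.

The quiver $Q$ is connected and acyclic, and satisfies the bound on the $q_{ij}$. The algebra $A$ is a triangular matrix algebra whose diagonal blocks are the hereditary algebra $H$ and a semisimple algebra. So its global dimension is at most $2$.

**Derivations.** If there is an arrow $i\to j$, then $e_iIe_j=0$. Hence $L$ is identified with the Lie algebra of derivations of $kQ$ that kill $E$ and preserve $I$. Since $Q$ is acyclic, the inner derivations in $L$ are $\operatorname{ad}E$.

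No other path is parallel to an arrow of type $b$ or $c$, so every $\delta\in L$ rescales these arrows. They form a forest. After subtracting an element of $\operatorname{ad}E$, we may therefore assume that $\delta$ kills them all.

A derivation of $kQ$ killing $E$ and these arrows is given by choosing, in each copy of $\Gamma$, an arbitrary element of $V_s$ for each arrow $0\to s$. Such derivations therefore form the Lie algebra $\mathfrak p^n$. A tuple $(X_1,\dots,X_n)$ acts on $e_{t_l}He_{t_m}$ by the usual tensor product action of $X_{l+1},\dots,X_m$.

The vertices $t_0,\dots,t_n$ lie one in each component of the forest. Consequently the inner derivations in $\mathfrak p^n$ are exactly the tuples of scalars.

For each test we have $e_{t_l}Ie_z=Uc$. So a tuple preserves $I$ if and only if it preserves every test.

The operator $X\otimes1+1\otimes X$ commutes with the flip. Thus, if $X\otimes1+1\otimes Y$ preserves the flip-invariant tensors, then $v\otimes(Y-X)v$ is flip-invariant for every $v$. Every nonzero vector is then an eigenvector of $Y-X$, so $Y-X$ is scalar. The converse is clear.

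The tests of the second kind therefore say that all the $X_l$ agree modulo scalars. Given this, the tests of the first kind say that $X_1$ preserves every $U_\alpha$. ∎

**Proposition 3.2.** *Let $G\subseteq GL(P)$ be a closed subgroup scheme, where $P\ne0$, and let $\mathfrak g=\operatorname{Lie}G$. Suppose that the $\mathfrak g$-composition factors of $P$ have dimension at most $d$. Then $\mathfrak g\cong\mathrm{HH}^1(A)$ for an algebra $A$ as in Proposition 3.1 with all $q_{ij}\le d$.*

*Proof.* Put $N=\dim P$. Under right translation, the ring $C$ of polynomial functions on $\operatorname{End}P$ is the symmetric algebra on $P^{\oplus N}$. Let $\mathfrak a=\ker(C\to k[G])$. It generates the ideal of $G$ in $C[\det^{-1}]$. Choose $m\ge1$ such that $\mathfrak a$ is generated by $\mathfrak a_{\le m}=\mathfrak a\cap C_{\le m}$.

The stabilizer of $\mathfrak a_{\le m}$ in $\mathfrak{gl}(P)$ is $\mathfrak g$. Indeed, $G$ preserves this subspace, so $\mathfrak g$ does too. Conversely, suppose $X$ preserves it. For $f\in\mathfrak a_{\le m}$ and $\varepsilon^2=0$, we have
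$$f(1+\varepsilon X)=f(1)+\varepsilon(Xf)(1)=0.$$
Hence $1+\varepsilon X\in G(k[\varepsilon])$, that is, $X\in\mathfrak g$.

Let $V=P\oplus kv_0$, with $\mathfrak{gl}(P)$ killing $v_0$, and put $n=mN$. The $\mathfrak{gl}(P)$-module $C_{\le m}$ is a quotient of
$$T=\bigoplus_{j=0}^m(P^{\otimes j})^{\oplus N^j}.$$
Since $\binom nj\ge N^j$ for $0\le j\le m$, the module $T$ is a direct summand of $V^{\otimes n}$. Let $U\subseteq T\subseteq V^{\otimes n}$ be the preimage of $\mathfrak a_{\le m}$. Its stabilizer in $\mathfrak{gl}(P)$ is again $\mathfrak g$.

Apply Proposition 3.1 to the subspaces $kv_0\subseteq V$ and $U\subseteq V^{\otimes n}$. For the flag, take a $\mathfrak g$-composition series of $P$ followed by $V$. Modulo scalars, an endomorphism preserving $P$ and $kv_0$ has a unique representative in $\mathfrak{gl}(P)$. The resulting Lie algebra is therefore $\mathfrak g$. ∎

*Proof of Theorem A.* If $p>0$, the $p$-th power of derivations induces a $p$-map on $\mathrm{HH}^1(A)$. If $p=0$, then $\mathrm{HH}^1(A)$ is the Lie algebra of the linear algebraic group $\operatorname{Out}(A)$ [St, Proposition 3.1]. So $\mathrm{HH}^1(A)$ is always algebraic. Conversely, every affine group scheme of finite type is a closed subgroup scheme of some $GL(P)$. Proposition 3.2 now proves (2).

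If $Q$ has no loops or parallel arrows, then $L=L_0$ and the target of the map (1) is abelian. So $\mathrm{HH}^1(A)$ is strongly solvable, as in [RSS, LR].

Conversely, let $\mathfrak g$ be algebraic and strongly solvable. It suffices to arrange $d=1$ in Proposition 3.2. For $p=0$, this follows from Lie's theorem.

Suppose $p>0$. Any $p$-map on $\mathfrak g$ restricts to a $p$-semilinear map of the centre $Z$ into itself. Extend this restriction to a $p$-semilinear map $\mathfrak g\to Z$ and subtract it. The result is a $p$-map vanishing on $Z$. Choose $G\subseteq GL(P)$ with this restricted Lie algebra.

For $X\in[\mathfrak g,\mathfrak g]$, the operator $\operatorname{ad}X$ is nilpotent on $\mathfrak g$. Hence some $X^{[p]^s}$ is central, and $X^{[p]^{s+1}}=0$. Thus the ideal $[\mathfrak g,\mathfrak g]$ acts on $P$ by nilpotent operators. By Engel's theorem it kills every composition factor of $P$, so these factors have dimension $1$. ∎

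## 4. Proof of Theorem B

The argument for the next lemma is the one used in [LR, §4] for simple subalgebras of $W$.

**Lemma 4.1.** *Let $p$ be odd and let $\mathfrak h\subseteq W$ be a subalgebra. If the map $\mathfrak h\to k[x]/(x^3)$, $\delta\mapsto\delta(x)$, is onto, then $\mathfrak h\cong\mathfrak{sl}_2$ or $\mathfrak h=W$. In particular, $\mathfrak h$ is simple. If the map is not onto, then $\mathfrak h$ is solvable.*

*Proof.* We may assume $\mathfrak h\not\subseteq W_0$. Define the order of $f\frac d{dx}\ne0$ to be the order of vanishing of $f$. Elements of distinct orders $r,s$ have a bracket of order $r+s-1$, provided $r+s-1<p$.

Since $\mathfrak h$ has an element of order $0$, its set of orders is $\{0,\dots,d-1\}$, where $d=\dim\mathfrak h$. The map in the statement is onto exactly when $d\ge3$.

If $d\le2$, then $\mathfrak h$ is solvable. If $d=3$, it is perfect, hence isomorphic to $\mathfrak{sl}_2$. If $4\le d<p$, elements of orders $2$ and $d-1$ have a bracket of order $d$, which is impossible. If $d=p$, then $\mathfrak h=W$. ∎

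For $p=2$, the algebra $W$ has dimension $2$. So in every characteristic, $\rho_i(L)$ is non-solvable exactly when $i$ is a Witt vertex.

*Proof of Theorem B.* (1) If $L$ is solvable, so are $L_0$ and all $\rho_i(L)$. The converse holds because the common kernel of the $\rho_i$, over the active vertices $i$, lies in $L_0$.

(2) In both cases the target of the map (1) is solvable, since $\mathfrak{gl}_2$ is solvable when $p=2$. So $L_0$ is solvable, and the first part applies.

(3) Suppose $q_{ij}=2$. Since $i$ and $j$ are not active, $L$ preserves every $e_iJe_l$ and every $e_lJe_j$. It therefore preserves $e_iJ^2e_j$, and we obtain
$$\sigma_{ij}:L\to\mathfrak{pgl}(V_{ij})\cong\mathfrak{sl}_2.$$
The common kernel of all the $\rho_i$ and $\sigma_{ij}$ lies in $L_0$ and acts by scalars on every $V_{ij}$. Hence it is solvable.

Each of these maps has solvable or simple image. Let $K_1,\dots,K_s$ be the distinct kernels of those with simple image. Then $\bigcap K_t$ is solvable. The $K_t$ are distinct maximal ideals with nonabelian simple quotients, so $L/\bigcap K_t\cong\prod L/K_t$. Thus
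$$L^{ss}=S'\times S'',\qquad S''=\prod_{i\in\Omega}\rho_i(L),$$
where $S'$ is a product of copies of $\mathfrak{sl}_2$.

Consider the stable term of the derived series of the preimage of $S'$ in $L$. It is perfect and maps onto $S'$. It is killed by $\rho_i$ for Witt vertices $i$ by construction. It is also killed by the remaining $\rho_i$, because their images are solvable. So it lies in $L_0$, and the image of $L_0$ in $L^{ss}$ contains $S'$.

On the other hand, $\rho_i(L_0)\subseteq W_0$, so the image of $L_0$ in $S''$ is solvable. Therefore $L_0^{ss}\cong S'$. ∎

**Examples.** Let $p$ be odd and $O=k[x]/(x^p)$. The factor $W$ occurs for $A=O$.

Next take the quiver $0\xrightarrow{c}1\xrightarrow{a}2$ with a loop $x$ at $1$, and the relations $x^p$, $ca$, $cxa$. An element of $L$ has the form
$$x\mapsto f,\qquad c\mapsto cg,\qquad a\mapsto ha\qquad(f,g,h\in O).$$
The only condition is that $u\mapsto fu'+(g+h)u$ preserve the subspace $\langle1,x\rangle$ of $O$. The possible $f$ form the space $\langle1,x,x^2\rangle$. So $\mathfrak{sl}_2$ occurs without any parallel arrows.

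Finally, add arrows $d,d'$ from $2$ to two new vertices, and use instead the relations $x^p$, $cad$, $cad'$, $cxad'$. The same operator must now preserve both $\langle1\rangle$ and $\langle1,x\rangle$, and the possible $f$ form $\langle1,x\rangle$. Here $\mathrm{HH}^1(A)$ is solvable by Theorem B, although some derivation does not preserve $J$.

## 5. Non-wild algebras

### 5.1. Wildness tests

By Drozd's dichotomy, non-wild means of finite or tame type. We use three standard facts.

**(F1)** Quotients, opposites and corner algebras $eAe$ of non-wild algebras are non-wild [E, §I.4].

**(F2)** If $A$ is non-wild and has two parallel arrows $i\to j$, possibly loops, then no other arrow starts at $i$ or ends at $j$. This holds because the separated quiver is a union of Dynkin and Euclidean quivers [ER, §4].

**(F3)** A Galois covering of a non-wild algebra is non-wild [DS, Proposition 2]. The Tits form of a non-wild algebra with acyclic quiver is nonnegative on nonnegative vectors [P].

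We apply (F3) as follows. Give the arrows degrees in $\mathbb Z^r$ such that the defining relations are homogeneous and no oriented cycle has degree zero. For a finitely supported function $d:Q_0\times\mathbb Z^r\to\mathbb N$, put
$$q(d)=\sum_{i,g}d(i,g)^2-\sum_{\alpha:i\to j,\ g}d(i,g)\,d(j,g+\deg\alpha)+\sum_{\tau:i\to j,\ g}d(i,g)\,d(j,g+\deg\tau),$$
where $\alpha$ runs over the arrows and $\tau$ over the defining relations.

Take the covering defined by the grading, and kill the vertices outside the support of $d$. The Tits form of this quotient at $d$ is at most $q(d)$, since it counts only a minimal set of relations. So $q(d)<0$ implies that the algebra is wild.

We need six wild algebras $\Lambda_1,\dots,\Lambda_6$. Wild local and two-point algebras are classified in [R, H], but we give direct certificates.

In the following table, $x$ and $y$ are loops at $1$ and $2$, and the other arrows are $a:1\to2$ and $b:2\to1$. Their degrees are $\deg x=\deg y=1$, $\deg a=0$ and $\deg b=3$. The notation $(\dots)_s$ lists the nonzero values in consecutive degrees starting at $s$.

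| | Arrows | Relations | $d(1,\cdot)$ | $d(2,\cdot)$ | $q(d)$ |
|---|---|---|---|---|---|
| $\Lambda_1$ | $x,a$ | $x^4,\ x^3a$ | $(2,4,4,2)_0$ | $(1,2,2)_0$ | $49-50+0$ |
| $\Lambda_2$ | $x,a,y$ | $y^2$, all paths of length 3 | $(2,2,1)_0$ | $(2,2)_0$ | $17-18+0$ |
| $\Lambda_3$ | $x,a,y$ | $x^5,\ y^5,\ xa-ay$ | $(4,6,4,2,1)_0$ | $(2,4,6,4)_{-2}$ | $145-162+16$ |
| $\Lambda_4$ | $x,a,b$ | $ab-x^3,\ ba,\ bxa,\ bx^2a$ | $(2,4,4,2)_1$ | $(2,2,2,1)_0$ | $53-60+6$ |

In the remaining two algebras, all paths of length $3$ are relations.

- $\Lambda_5$ is local, with loops $x,y$ of degrees $(1,0),(0,1)$. Its further relations are $y^2$ and $xy-yx$.
- $\Lambda_6$ has two vertices, with loops $x,y$ of degree $(1,0)$ and arrows $a,b$ of degree $(0,1)$. Its further relations are $ab$, $ba$, $xa-ay$ and $yb-bx$.

For both, use the following values in degree $(s,t)$. For $\Lambda_6$, place them at vertex $1$ when $t$ is even and at vertex $2$ when $t$ is odd.
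$$\begin{array}{r|ccccc} t\backslash s&-1&0&1&2&3\\\hline 2&2&&&&\\ 1&4&6&4&&\\ 0&&4&6&4&\\ -1&&&&2&1\end{array}$$
On the support we have $0\le s+t\le2$, so no cubic relation contributes. The only contributing relation is the commutativity relation from $(0,0)$ to $(1,1)$, and $q(d)=145-162+16$.

In all six cases $q(d)=-1$. So $\Lambda_1,\dots,\Lambda_6$ are wild.

### 5.2. Quadratic relations

Let $kQ_s$ be the span of the paths of length $s$, and let $I_2=\ker(kQ_2\to J^2/J^3)$. Then $A/J^3$ is defined by $I_2$ and all paths of length $3$.

Each $\delta\in L$ induces a map $\partial:kQ_1=J/J^2\to A/J=E$. Since $\delta(J^3)\subseteq J^2$, we have
$$I_2\subseteq\ker\partial_2,\qquad\text{where }\ \partial_2:kQ_2\to kQ_1,\quad \partial_2(\alpha\beta)=\partial(\alpha)\beta+\alpha\,\partial(\beta).\tag{2}$$

**Lemma 5.1.** *Let $p$ be odd. A non-wild local algebra whose vertex is active is isomorphic to $k[x]/(x^n)$ with $p\mid n$.*

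*Proof.* By (F2) there are at most two loops. If there are two, choose $\delta$ and generators $x,y$ with $\partial x=1$ and $\partial y=0$. Then $\ker\partial_2=\langle y^2,xy-yx\rangle$. By (2), the algebra maps onto $\Lambda_5$, a contradiction. So there is one loop, and Lemma 2.1 applies. ∎

**Lemma 5.2.** *Let $p$ be odd, and let $A$ be non-wild with two vertices. Suppose that $1$ is active and $M=e_1Ae_2\neq0$. Then $R=e_1Ae_1$ is isomorphic to $k[x]/(x^n)$ with $p\mid n$, and $M$ is a cyclic $R$-module.*

*Proof.* The first claim follows from (F1) and Lemma 5.1.

Factor out the $L$-stable ideal generated by $M'=e_2Ae_1$. This replaces $M$ by $M/(MM')M$, and $MM'\subseteq\operatorname{rad}R$. By Nakayama's lemma we may therefore assume $M'=0$.

By (F2), the quiver consists of a loop $x$ at $1$, one arrow $a:1\to2$, and at most one loop $y$ at $2$. If there is no $y$, then $M=Ra$. Otherwise $M$ is generated by $a$ over $k[x,y]$, with $y$ acting on the right. Writing $\mathfrak m=(x,y)$, we have $e_1J^{s+1}e_2=\mathfrak m^sa$.

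By (2), neither $x^2$ nor $xa$ lies in $J^3$. If $xa$ and $ay$ were independent modulo $J^3$, then $I_2\subseteq ky^2$ and $A$ would map onto $\Lambda_2$. So $\mathfrak ma=k\,xa+\mathfrak m^2a$. By induction, $\mathfrak m^sa=k\,x^sa+\mathfrak m^{s+1}a$ for all $s$. Hence $M=Ra$. ∎

### 5.3. Proof of Theorem C(1)

Let $p\ge5$ and suppose that vertex $1$ is active. By Lemma 5.1, it suffices to show that $A$ is local. Suppose it is not.

Passing to a corner algebra, and to the opposite algebra if necessary, we reach the situation of Lemma 5.2. Factor out the ideal generated by $e_2Ae_1$, and then the ideal generated by $x^p$. Both are $L$-stable, and $M$ remains nonzero.

Now $R=k[x]/(x^p)$, and $M\cong R$ by Lemmas 5.2 and 2.1. By (F2), the algebra $S=e_2Ae_2$ is generated by one nilpotent element $y$, possibly zero.

*Suppose $2$ is not active.* Then $My$ is a proper $L$-stable $R$-submodule of $M$. Its dimension is divisible by $p$ by Lemma 2.1, so $My=0$. Thus $yS$ is an ideal of $A$. The quotient has arrows $x,a$ and the single relation $x^p$, so it maps onto $\Lambda_1$.

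*Suppose $2$ is active.* By Lemma 2.1 applied to $S$, the element $y$ acts on $M$ as a single Jordan block of size $p$. Hence $S\to\operatorname{End}_R(M)=R$ is onto. So $A$ maps onto $\begin{pmatrix}R&R\\0&R\end{pmatrix}$, and therefore onto $\Lambda_3$.

In both cases $A$ is wild, a contradiction. The formula for $\mathrm{HH}^1(A)^{ss}$ now follows from [ER]. ∎

### 5.4. Proof of Theorem C(2)

**Proposition 5.3.** *Let $p=3$, let $A$ be non-wild, and let $i$ be active. Then $e_iAe_jAe_i=0$ for all $j\ne i$.*

*Proof.* Suppose not. By (F1), we may assume that $A$ has just the two vertices $i=1$ and $j=2$.

*Suppose $2$ is active.* By (F2), the quiver is that of $\Lambda_6$. The space $L$ is not a union of two proper subspaces, so some $\delta$ has $\partial x\ne0$ and $\partial y\ne0$. Rescale the loops so that $\partial x=e_1$ and $\partial y=e_2$. Then
$$\ker\partial_2=\langle ab,\ ba,\ xa-ay,\ yb-bx\rangle.$$
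So $A$ maps onto $\Lambda_6$, a contradiction.

*Suppose $2$ is not active.* Lemma 5.2, applied to $A$ and $A^{op}$, gives
$$R=e_1Ae_1=k[x]/(x^n),\qquad M=e_1Ae_2=Ra,\qquad M'=e_2Ae_1=bR.$$
The ideal $MM'=Rab$ of $R$ is nonzero, proper and $L$-stable. Multiplying $a$ by a unit, we may assume $ab=x^m$ with $0<m<n$. By Lemma 2.1, both $m$ and $n$ are multiples of $3$.

The space $N=e_2Je_2$ is $L$-stable. So Lemma 2.1 applies to the nonzero cyclic module $M/MN$. It gives $\dim M\ge3$ and $MN\subseteq x^3M$. Similarly, $\dim M'\ge3$ and $NM'\subseteq M'x^3$. Since also $M'M\subseteq N$, the space
$$x^{m+3}R\oplus x^3M\oplus M'x^3\oplus N$$
is an ideal of $A$.

The quotient has a basis consisting of $e_2$, the $x^s$ with $0\le s<m+3$, and the $x^sa$ and $bx^s$ with $0\le s<3$. It is therefore the algebra with arrows $x,a,b$ and relations
$$ab-x^m,\quad x^3a,\quad bx^3,\quad ba,\quad bxa,\quad bx^2a.$$
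If $m\ge6$, killing $b$ and $x^4$ gives $\Lambda_1$. If $m=3$, the relations $x^3a$ and $bx^3$ follow from the others, and the algebra is $\Lambda_4$. Both are contradictions. ∎

Now let $A$ be connected, weakly symmetric and non-local, and let $i$ be any vertex. After passing to the opposite algebra if necessary, there are $j\ne i$ and $0\ne u\in e_iAe_j$. The module $uA$ contains $\operatorname{soc}(e_iA)$, which is the simple module at $i$. So $uAe_i\ne0$, and $i$ is not active by Proposition 5.3. Together with Lemma 5.1, this proves the first assertion of C(2).

For the second assertion, a local algebra with two loops has no active vertex, by Lemma 5.1. Every other connected non-wild algebra satisfies the hypotheses of Theorem B(3), by (F2). Since $W\cong\mathfrak{sl}_2$ for $p=3$, the formula follows from [ER]. ∎

Characteristic $3$ is a real exception to C(1). The algebra of upper triangular $2\times2$ matrices over $k[x]/(x^4)$ is tame [HM]. So the corresponding algebra over $k[x]/(x^3)$ is non-wild. For $p=3$, both of its vertices are Witt vertices.

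### 5.5. Proof of Theorem C(3)

Let $p=2$ and $O_2=k[x,y]/(x^2,y^2)$. The Lie algebra $\operatorname{Der}O_2$ is the simple Jacobson–Witt algebra in two variables, so it is not solvable.

Now suppose $A\not\cong O_2$. By (F2) and Theorem B(2), we may assume that $A$ is local with two loops. The algebra $L_0$ is solvable, by the map (1). The map $\delta\mapsto\partial$ embeds $L/L_0$ in the two-dimensional space $(J/J^2)^*$. If $L=L_0$, we are done. Two cases remain.

**Case 1: $L=k\delta\oplus L_0$.** Let $N=\{u\in J:\delta u\in J\}$. This is an ideal of codimension $2$ in $A$, and $LN\subseteq J$.

For $u\in N$, we have $\delta^2u\in J$ because $\delta^2\in L$. For $\eta\in L_0$, we also have $\delta\eta u=[\delta,\eta]u+\eta\delta u\in J$. Hence $N$ is $L$-stable.

The homomorphism $L\to\operatorname{Der}(A/N)$ has two-dimensional target, and its kernel lies in $L_0$. So $L$ is solvable.

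**Case 2: $L/L_0=(J/J^2)^*$.** Put $c=xy+yx$. Applying (2) for all $\partial$ gives
$$I_2\subseteq\langle x^2,y^2,c\rangle.$$

*Step 1: a commutative quotient.* The ideal generated by all commutators and all squares of elements of $J$ lies in $J^2$. It is $L$-stable, since $\delta(u^2)=[\delta u,u]$. The corresponding quotient $\bar A$ is a quotient of $O_2$. In $\bar A$ we have $xy\ne0$, by (2). So $\bar A=O_2$.

Let $\mathfrak h$ be the image of $L$ in $\operatorname{Der}O_2$. It is closed under squaring. The kernel of $L\to\mathfrak h$ lies in $L_0$, so it suffices to show that $\mathfrak h$ is solvable.

*Step 2: the quadratic relations.* If $\dim I_2=3$, then the associated graded algebra of $A$ is a quotient of $O_2$. This forces $A=\bar A=O_2$, which is excluded.

Modulo $c$, every element of $\langle x^2,y^2,c\rangle$ is the square of a linear form. Suppose $I_2$ does not map onto $\langle x^2,y^2,c\rangle/\langle c\rangle$. Then $I_2\subseteq\langle w^2,c\rangle$ for some linear form $w\ne0$, so $A$ maps onto $\Lambda_5$, which is impossible. Hence
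$$I_2=\langle x^2+\lambda c,\ y^2+\mu c\rangle\qquad\text{for some }\lambda,\mu\in k.$$
Now $(sx+ty)^2\in I_2$ exactly when $\lambda s^2+st+\mu t^2=0$. This form has two distinct roots in $\mathbb P^1$. After changing generators, we may therefore assume $I_2=\langle x^2,y^2\rangle$.

*Step 3: the stabilizer is a torus.* Let $\mathfrak h_0$ be the image of $L_0$. It is the stabilizer of the radical in $\mathfrak h$. Since $L_0$ preserves $I_2$, the algebra $\mathfrak h_0$ acts on $J/J^2$ diagonally in the basis $x,y$.

This action is faithful. Indeed, an element $\eta$ of its kernel satisfies $\eta(x)=\kappa xy$ and $\eta(y)=\nu xy$ for some $\kappa,\nu\in k$. Choose $\delta\in\mathfrak h$ with $\partial x=1$ and $\partial y=0$. Modulo the square of the radical, $[\delta,\eta]$ sends $x$ to $\kappa y$ and $y$ to $\nu y$. It therefore lies in $\mathfrak h_0$, and diagonality gives $\kappa=0$. By symmetry, $\nu=0$.

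Thus $\mathfrak h_0$ is isomorphic to a restricted subalgebra of the diagonal matrices. It is a torus, and so acts diagonalizably on $\mathfrak h$.

*Step 4: solvability.* Write $\mathfrak h=\mathfrak h_0\oplus ku\oplus kv$, where $u,v$ are weight vectors of weights $\alpha,\beta$. Since $\mathfrak h/\mathfrak h_0\cong(J/J^2)^*$ as an $\mathfrak h_0$-module, the map $(\alpha,\beta):\mathfrak h_0\to k^2$ is injective.

- If $\alpha=\beta=0$, then $\mathfrak h=ku+kv$.
- If $\alpha\ne\beta$, then $[u,v]$ has nonzero weight $\alpha+\beta$, so it lies in $ku+kv$.
- If $\alpha=\beta\ne0$, then $\alpha$ is injective, and the zero weight space $\mathfrak h_0$ contains $u^2$ and $[u,v]$. From $0=[u^2,u]=\alpha(u^2)u$ we get $u^2=0$. Then $0=[u^2,v]=[u,[u,v]]=\alpha([u,v])u$, so $[u,v]=0$.

In every case $ku+kv$ is a two-dimensional ideal with abelian quotient. Hence $\mathfrak h$ is solvable. ∎

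### 5.6. Proof of Corollary D

For $p=2$, apply Theorem C(3). For odd $p$ dividing $n$, the algebra $\mathrm{HH}^1(k[x]/(x^n))$ maps onto $W$, so it is not solvable.

In every other case $\mathrm{HH}^1(A)=\mathrm{HH}^1_{\rm rad}(A)$. For odd $p$ this is Theorem C, and for $p=0$ it is Hochschild's theorem that derivations preserve the radical (see [ER, §2]). The result of [ER] on symmetric algebras quoted in §1 completes the proof. ∎
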